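# Higher criticism and the price of an unknown hazard pattern in survival analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many subjects it costs to compare two right-censored samples without knowing how their hazards differ. We construct a single test, the higher criticism of exact binomial p-values on random time intervals, that keeps its level at every sample size under unequal censoring. Whenever some valid rank test detects a difference with $n$ subjects, even a test designed for the true hazards and censoring, our test detects it with $O(n^{7/4}(\log\log n)^{1/4})$ subjects. We assume no smoothness, sparsity or lower bound on event counts. The exponent is optimal: every valid test needs order $n^{7/4}(\log n)^{-3/4}$ subjects at some alternative that a weighted log-rank test detects with $n$. This holds even when the censoring is equal and light and the hazard ratio is close to one.

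## 1 Introduction

### 1.1 Survival data with hazard deviations of unknown pattern

Consider a study that follows a control group and a treatment group until failure or censoring, and asks whether their hazards agree. An analyst who knows the pattern of the possible difference can tune a test to it. The pattern is seldom known, and many omnibus tests have been developed for this reason. Their power is usually studied against a family of patterns: proportional, delayed, crossing, or, in the work of Kipnis, Galili and Yakhini (2023) that prompted this paper, rare and weak. We ask about all patterns at once.

> If a test built for the true hazards needs $n$ subjects, how many does a test need when it knows nothing about them?

We take the best rank test as the benchmark, and show in Section 2.1 that this covers every test whose guarantee does not depend on the time scale. It is not evident that the answer is finite. We prove that it is $n^{7/4}$ up to logarithmic factors, and that higher criticism attains it. A statistic designed for rare and weak effects thus has an optimal worst-case guarantee over all alternatives.

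### 1.2 Existing methods and unknown patterns

The log-rank test (Mantel, 1966) and its weighted versions (Harrington and Fleming, 1982) are locally efficient when the weight matches the hazard ratio (Schoenfeld, 1981). Adaptive weights, sample-space partitions and kernels widen the range of detectable patterns (Yang and Prentice, 2010; Gorfine et al., 2020; Fernández and Rivera, 2021). Some loss is unavoidable, since a test has appreciable local power in only finitely many directions (Janssen, 2000). Test martingales give finite-sample validity under unequal censoring (ter Schure et al., 2024; de Roos and Jacobs, 2026), with power guarantees at fixed alternatives. We know of no result that bounds the loss relative to the best tailored test uniformly over hazards and censoring.

Kipnis et al. (2023) apply higher criticism (Donoho and Jin, 2004) to hypergeometric p-values on a given grid. They derive its phase transition in an uncensored model with many failures per interval. They leave open the case of few failures per interval and calibration under unequal censoring. Our results allow both, and they specify the grid.

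Three ideas come from distribution testing.

- Comparison with the best invariant test is due to Acharya et al. (2012). For uncensored categorical data and relabeling-invariant tests, they proved an upper bound $O(n^{3/2})$ and a lower bound $\Omega(n^{7/6})$.
- The factor $K^{3/4}$ for Hellinger closeness on $K$ categories is due to Diakonikolas and Kane (2016). Like them, we hide light categories among heavy ones, a device going back to Batu et al. (2013).
- The reduction to rank tests by Ramsey's theorem follows Diakonikolas et al. (2015).

Higher criticism of binomial p-values for two Poisson tables was introduced by Donoho and Kipnis (2022).

### 1.3 Setting

Each subject yields an observed time $X>0$, a group $Z\in\{0,1\}$ and a failure indicator $\Delta$. Subjects are independent with common law $P$, and $X$ has no atoms. Put
$$
\nu_z(dt)=P(X\in dt,Z=z,\Delta=1),\qquad R_z(t)=P(X\ge t,Z=z),\qquad \Lambda_z(dt)=\frac{\nu_z(dt)}{R_z(t)}.
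$$
If lifetime and censoring time are independent within each group, then $\Lambda_z$ is the cumulative hazard of the lifetime. Every $P$ has such a representation, with possibly infinite latent times (Tsiatis, 1975). The null hypothesis is
$$
H_0=\{P:\ R_1\nu_0=R_0\nu_1\},
$$
that is, $\Lambda_0=\Lambda_1$ while both groups are at risk. The group proportions, the common hazard and the two censoring distributions are unrestricted.

A test $\varphi$ has *level* $\alpha$ if $E_Q\varphi\le\alpha$ for all $Q\in H_0$. We call $(Z,\Delta)$ the *mark* of a subject. A *rank test* is a possibly randomized function of the marks listed in increasing order of $X$.

### 1.4 Method description

#### 1.4.1 Binomial p-values from equal exposures

Given $N$ subjects and an integer $1\le K<N$, set aside $K$ subjects at random. Let $t_1<\dots<t_K$ be their observed times, and put $t_0=0$ and $c_j=(t_{j-1},t_j]$. Let $Y_z(t)$ count the other subjects with $Z=z$ and $X\ge t$. For each $j$ do the following.

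1. Put $m_j=\frac12\min_z Y_z(t_{j-1})$.
2. Independently retain each group-$z$ failure at a time $t\in c_j$ with probability $\min\{1,m_j/Y_z(t)\}$. Let $O_{j,z}$ be the number retained.
3. With $M=O_{j,0}+O_{j,1}$, $S=|O_{j,1}-O_{j,0}|$ and an independent uniform variable $V_j$, put
$$
p_j=\Pr\{|2\,\mathrm{Bin}(M,\tfrac12)-M|>S\}+V_j\Pr\{|2\,\mathrm{Bin}(M,\tfrac12)-M|=S\}.\tag{1}
$$
4. If $\min_zY_z(t_j)<m_j$, call the interval *exhausted* and reset $p_j=1$.

The thinning gives both groups the same constant exposure throughout an interval that is not exhausted, whatever the censoring.

#### 1.4.2 Higher criticism

With $F_K$ the empirical distribution function of $p_1,\dots,p_K$, define
$$
\mathrm{HC}=\sup_{0<u\le1/2}\sqrt K\,\frac{F_K(u)-u}{\sqrt{u(1-u)}} .
$$

#### 1.4.3 Critical values

Let $q_{K,\alpha}$ be the $1-\alpha$ quantile of $\mathrm{HC}$ for $K$ independent uniform p-values. The test $\psi_{N,K}$ rejects when $\mathrm{HC}>q_{K,\alpha}$. It is a rank test.

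**Theorem 1.** *For all $1\le K<N$ and $\alpha\in(0,1)$, the test $\psi_{N,K}$ has level $\alpha$.*

For $N\ge129$, let $K_N$ be the largest integer $K\ge16$ with
$$
K^{7/4}(\log\log K)^{1/4}\le N.\tag{2}
$$
We write $\psi_N=\psi_{N,K_N}$. This test uses about $N^{4/7}$ intervals.

### 1.5 Power analysis

The exponent $7/4=1+3/4$ has three sources.

First, the ranks of $n$ subjects reveal essentially no more than the hazard increments over $O(n)$ random intervals. We prove this for all hazards and censoring distributions by constructing a null law whose ranks are close to those of $P$ (Lemma 4). This is the main technical step.

Second, not knowing the signs and sizes of $K$ increments costs higher criticism a factor of about $K^{3/4}$ in sample size (Lemma 5).

Third, both bounds can be nearly tight at once. Censoring events can serve as a clock, from which a tailored rank test reads its position among $n/\log n$ periods (Theorem 3).

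## 2 Power Analysis under Arbitrary Hazards and Censoring

### 2.1 The benchmark

The problem is invariant under changes of the time scale. A *time change* for $P$ is a nondecreasing map $g$ such that $g(X)$ has no atoms. Let $P^g$ be the law of $(g(X),Z,\Delta)$. Time changes preserve $H_0$ and the law of the ordered marks.

**Proposition 1.** *For every test $\varphi$ on $n$ subjects there is a rank test $\varphi^*$ on $n$ subjects such that, for every $P$,*
$$
\inf_gE_{P^g}\varphi\le E_P\varphi^*\le\sup_gE_{P^g}\varphi .
$$

Thus $\varphi^*$ inherits the level of $\varphi$, and its power is at least that of $\varphi$ on the least favorable time scale. Our benchmark rank test may be chosen with full knowledge of $P$. It need only be valid.

### 2.2 Power of higher criticism

**Theorem 2.** *For every $\alpha\in(0,1)$ there is $C_\alpha$ such that, for every $N\ge129$ and every $P$, at least one of the following holds.*

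*(a) $E_P\psi_N\ge1-\alpha$.*

*(b) There is $Q\in H_0$ such that, for every $n$ and every rank test $\varphi$ on $n$ subjects,*
$$
|E_P\varphi-E_Q\varphi|\le C_\alpha\sqrt{n/K_N}.
$$

In words, wherever $\psi_N$ lacks power, every valid rank test on $o(K_N)$ subjects has power at most its level plus $o(1)$. The constant does not depend on $P$.

### 2.3 Limits on every test

**Theorem 3.** *Fix $\alpha\in(0,1/4)$ and $\xi\in(0,1/4]$. There is $c>0$ such that the following holds for all large $n$. For every level-$\alpha$ test $\varphi$ on $\lfloor c\,n^{7/4}(\log n)^{-3/4}\rfloor$ subjects, rank-based or not, there is a law $P$ such that*

*(a) $E_P\varphi\le2\alpha$;*

*(b) a level-$\alpha$ weighted log-rank test on $n$ subjects, with predictable weights in $\{-1,0,1\}$, has power at least $1-\alpha$ at $P$.*

*Under $P$ the groups are equally likely and have the same censoring distribution, $P(\Delta=0)\le\xi$, and the hazard ratio lies between $(1-\xi)/(1+\xi)$ and $(1+\xi)/(1-\xi)$.*

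### 2.4 The price of an unknown pattern

Call $P$ *$n$-detectable* if some level-$\alpha$ rank test on $n$ subjects has power at least $1-\alpha$ at $P$. Let $N^*(n)$ be the least $N$ for which a single level-$\alpha$ test on $N$ subjects has power at least $1-\alpha$ at every $n$-detectable $P$.

**Corollary 1.** *For $\alpha\in(0,1/4)$ there are $c,C>0$ such that, for all large $n$,*
$$
c\,\frac{n^{7/4}}{(\log n)^{3/4}}\ \le\ N^*(n)\ \le\ C\,n^{7/4}(\log\log n)^{1/4}.
$$
*The upper bound is attained by $\psi_N$, which does not use $n$.*

Indeed, Theorem 2(b) is impossible at an $n$-detectable $P$ once $C_\alpha\sqrt{n/K_N}<1-2\alpha$. The lower bound is Theorem 3.

## 3 Discussion

### 3.1 The number of intervals

The choice $K_N$ protects against the worst case, and coarse hazard differences are better served by fewer intervals. Lemma 5 gives a power guarantee for all $K$ from a multiple of $(\log N)^2$ up to $N^{4/7}$. Since Theorem 2 holds at every level, one may also spend most of the level on a preferred valid test and the rest on $\psi_N$. The combination keeps the exponent $7/4$.

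### 3.2 Low risk and calibration

The alternatives in Theorem 3 belong to the low-risk regime. The intervals in which the hazards differ rarely contain a failure, even in the larger sample. Theorem 2 shows that higher criticism still achieves the best worst-case exponent when such alternatives are allowed.

Calibration by permutation generally requires equal censoring (Heimann and Neuhaus, 1998). Theorem 1 does not, and its proof applies to any rule that rejects more readily as the p-values decrease.

### 3.3 Limitations

A gap of order $(\log n)^{3/4}(\log\log n)^{1/4}$ remains in Corollary 1. Our constants are large, thinning discards data, and we report no simulations. The results describe worst-case sample size and do not replace sharp phase transitions for particular models. The lower bound uses a finely structured censoring distribution, so we do not claim that $7/4$ is sharp for uncensored data. Atoms in the censoring times can be removed by breaking ties at random, but tied failures are not treated.

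## 4 Technical Lemmas

### Overview and notation

Lemmas 1 and 2 describe the p-values. Lemma 3 relates two measures of information on a partition. Lemma 4 bounds the power of every rank test through the first measure, and Lemma 5 bounds the power of higher criticism through the second.

We write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\mathrm{TV}\le H$ and that $H^2$ is subadditive over products. An interval $c$ has endpoints $c^-<c^+$ and length $|c|$. The letter $C$ denotes absolute constants.

### 4.1 The p-values

**Lemma 1.** *Condition on the $K$ subjects set aside. On an enlarged probability space there are a filtration $(\mathcal F_j)$ and adapted variables $U_j\le p_j$ with the following properties.*

*(i) $m_j$ is $\mathcal F_{j-1}$-measurable, and $U_j=p_j$ unless $c_j$ is exhausted.*

*(ii) If $R_0(t_j)R_1(t_j)>0$, then given $\mathcal F_{j-1}$, $U_j$ is the p-value (1) computed from independent Poisson counts with means $m_j\Lambda_0(c_j)$ and $m_j\Lambda_1(c_j)$. Otherwise $U_j$ is conditionally uniform.*

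*(iii) At most $2(\log_2N+1)$ intervals are exhausted.*

*Proof.* Let $\mathcal F_j$ contain the group labels and the history up to $t_j$, including the randomization and the auxiliary points below.

Suppose $R_0(t_j)R_1(t_j)>0$. In $c_j$, the retained group-$z$ failures have intensity $\min\{m_j,Y_z(t)\}\Lambda_z(dt)$. Using independent Poisson random measures, add auxiliary points with intensity $(m_j-Y_z(t))^+\Lambda_z(dt)$. None are added unless $c_j$ is exhausted. The two completed processes have intensities $m_j\Lambda_z(dt)$.

By Watanabe's theorem (Brémaud, 1981, Ch. II), counting processes with no common jumps, whose compensators are continuous and measurable with respect to the initial $\sigma$-field, are conditionally independent Poisson processes. Define $U_j$ by (1) from the completed counts.

If $R_0(t_j)R_1(t_j)=0$, put $U_j=V_j$. In this case $\min_zY_z(t_j)=0$ almost surely. So either $c_j$ is exhausted, or $m_j=0$ and $p_j=V_j$.

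Finally, in an exhausted interval one of the two risk sets is nonempty at the start and loses more than half its members. This proves (iii). ∎

**Lemma 2.** *Let $U$ be the p-value (1) from independent Poisson counts with means $a_0,a_1$, and let $h=(\sqrt{a_0}-\sqrt{a_1})^2$. For an absolute constant $c_0>0$,*
$$
\Pr(U\le\tfrac14)\ge\tfrac14+c_0\min(1,h)^2,\qquad \Pr(U>2e^{-h/16})\le5/h .
$$

*Proof.* Let $s=a_0+a_1$, which we may assume positive, and let $\theta=|a_1-a_0|/s$. Then $s\ge h$ and $s\theta^2\ge h$.

Given $M=m$, the variable $S$ is distributed as $|e_1+\dots+e_m|$ for independent signs with mean $\theta$. Its likelihood ratio with respect to fair signs is
$$
L=\tfrac12\prod_i(1+\theta e_i)+\tfrac12\prod_i(1-\theta e_i)=\sum_{|I|\text{ even}}\theta^{|I|}\prod_{i\in I}e_i,\tag{3}
$$
which is nondecreasing in $S$. Hence $u\mapsto\Pr(U\le u\mid M=m)-u$ is concave, vanishes at $0$ and $1$, and has maximum $\frac12\|L-1\|_1$. Here norms are taken under fair signs. The value of this function at $1/4$ is therefore at least $\frac18\|L-1\|_1$.

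Suppose $m\ge2$ and $m\theta^2\le1$, and let $f=\sum_{i<l}e_ie_l$. Then $\|f\|_4\le3\|f\|_2\le3m$ by Bonami's inequality (O'Donnell, 2014, Ch. 9). Also $\|L-1\|_2^2\le\cosh(m\theta^2)-1\le(m\theta^2)^2$. Hölder's inequality gives
$$
\frac{m^2\theta^2}4\le E[(L-1)f]\le\|L-1\|_1^{1/2}\|L-1\|_2^{1/2}\|f\|_4,
$$
so $\|L-1\|_1\ge m\theta^2/144$. Flipping the signs independently lowers $\theta$ and preserves fair signs, so $\|L-1\|_1$ is nondecreasing in $\theta$. Consequently
$$
\Pr(U\le\tfrac14)-\tfrac14\ge\tfrac1{1152}E\big[\min(1,M\theta^2)\mathbf 1\{M\ge2\}\big].
$$
If $s\le8$, the expectation is at least $\theta^2\Pr(M=2)\ge e^{-8}s^2\theta^2/2\ge e^{-8}h^2/2$. If $s>8$, then $\Pr(M\ge s/2)\ge1/2$, and the expectation is at least $\frac12\min(1,h/2)$. This proves the first claim.

For the second, Hoeffding's inequality gives $U\le2\exp(-S^2/2M)$. By Chebyshev's inequality, $S\ge s\theta/2$ and $M\le2s$ except with probability $4/(s\theta^2)+1/s\le5/h$. On that event $S^2/2M\ge h/16$. ∎

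### 4.2 Information on a partition

For the rest of Section 4 we replace $X$ by its probability integral transform, which leaves the ordered marks unchanged. Thus $X$ is uniform on $(0,1)$, and $\Lambda_z$ has a density $\lambda_z$. Fix $A\ge1$ and define
$$
\varepsilon=\frac AK,\qquad\tau=\inf\{t\ge0:\min_zR_z(t)\le\varepsilon\},\qquad w=\frac{R_0R_1}{R_0+R_1}.
$$
The function $w$ is nonincreasing and is at most $\min_zR_z$. For an interval $c\subset(0,\tau]$ put
$$
W_z(c)=\int_cw\lambda_z,\qquad W=W_0+W_1,\qquad D=W_1-W_0,\qquad i(c)=\frac{D(c)^2}{W(c)},
$$
with $0/0=0$. Let $a_z(c)=R_z(c^-)-R_z(c^+)$. Then $W_z(c)\le a_z(c)$ and $a_0(c)+a_1(c)=|c|$.

For a partition $\Pi$ of $(0,\tau]$ into intervals, let $c(t)$ be the cell containing $t$. Define
$$
\begin{aligned}
I(\Pi)&=\sum_ci(c),\\
J(\Pi)&=\sum_{c\text{ not last}}w(c^+)\Big(\sqrt{\Lambda_1(c)}-\sqrt{\Lambda_0(c)}\Big)^2,\\
B(\Pi)&=\sum_z\int_0^\tau\frac{|c(t)|^2}{R_z(t)^2}\,(-dR_z)=\sum_{z,c}\frac{|c|^2a_z(c)}{R_z(c^-)R_z(c^+)} .
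\end{aligned}
$$
By the Cauchy–Schwarz inequality, refining $\Pi$ cannot decrease $I(\Pi)$.

Call $\Pi$ *regular* if $B(\Pi)\le\varepsilon/32$ and its last cell has length at most $\varepsilon/4$. If $\tau=0$, all sums are empty and $\Pi$ is regular. Let $\Pi_n$ be the partition of $(0,\tau]$ induced by $n$ independent copies of $X$.

**Lemma 3.**

*(i) $\Pi_K$ is regular with probability at least $1-512/A^2-4/A$.*

*(ii) If $B(\Pi)\le\varepsilon/32$, then $R_z(c^-)\le1.4\,R_z(c^+)$ for every cell $c$ and both $z$.*

*(iii) If $\Pi$ is regular and $I(\Pi)>\varepsilon$, then $J(\Pi)\ge\varepsilon/8$.*

*Proof.* (i) The distance from a fixed $t$ to either end of its cell exceeds $x$ with probability at most $e^{-Kx}$. So the last cell has mean length at most $1/K$, and $E|c(t)|^2\le8/K^2$. Since $\int_0^\tau R_z^{-2}(-dR_z)\le1/\varepsilon$, we get $EB(\Pi_K)\le16\varepsilon/A^2$. Apply Markov's inequality.

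(ii) With $x=a_z(c)/R_z(c^+)$, we have $B(\Pi)\ge R_z(c^+)x^3/(1+x)\ge\varepsilon x^3/(1+x)$. This forces $x\le0.4$.

(iii) Let $\rho=w(c^+)/w(c^-)$. From $1/w=1/R_0+1/R_1$ and $w\le R_z$ we obtain
$$
1-\rho\le\sum_z\frac{a_z(c)}{R_z(c^-)}.
$$
Moreover, $\rho W_z(c)\le w(c^+)\Lambda_z(c)\le W_z(c)\le|c|$. Thus $\sqrt{W_z(c)}-\sqrt{w(c^+)\Lambda_z(c)}$ lies in $[0,(1-\rho)\sqrt{|c|}\,]$ for both $z$, and
$$
i(c)\le2\big(\sqrt{W_1(c)}-\sqrt{W_0(c)}\big)^2\le4w(c^+)\big(\sqrt{\Lambda_1(c)}-\sqrt{\Lambda_0(c)}\big)^2+4(1-\rho)^2|c| .
$$
The last terms sum to at most $8B(\Pi)$. In the last cell use $i(c)\le|c|$ instead. Hence $I(\Pi)\le4J(\Pi)+\varepsilon/2$. ∎

### 4.3 What ranks can resolve

**Lemma 4.** *Suppose that some partition $\Pi$ has $I(\Pi)\le\varepsilon$ and $B(\Pi)\le\varepsilon/32$. Then there is $Q\in H_0$ such that, for every $n$ and every rank test $\varphi$ on $n$ subjects,*
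$$
|E_P\varphi-E_Q\varphi|\le2\Pr\{I(\Pi_n)>\varepsilon\}+C\sqrt{n\varepsilon}.
$$

*Proof.* We pass from $P$ to $Q$ through two intermediate laws.

*Step 1: late times.* Take the group with the smaller value of $R_z(\tau)$, which is at most $\varepsilon$. Replace its conditional law of $(X,\Delta)$ given $X>\tau$ by that of the other group, and call the result $P^{(1)}$. This changes $E\varphi$ by at most $\min(1,n\varepsilon)\le\sqrt{n\varepsilon}$.

Nothing changes on $[0,\tau]$, and after $\tau$ the two failure hazards agree. If $\tau=0$, take $Q=P^{(1)}$. Otherwise, let $R_z$, $\lambda_z$ and the censoring hazards $\gamma_z$ now refer to $P^{(1)}$.

*Step 2: relabeling the failures.* Define the pooled hazard
$$
\lambda^*=\frac{R_0\lambda_0+R_1\lambda_1}{R_0+R_1}.
$$
Let $P^{(2)}$ have failure densities $R_z\lambda^*$ and censoring densities $R_z\gamma_z$. Then $X$ has the same law under $P^{(1)}$ and $P^{(2)}$, and only the law of the mark given $X$ differs.

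The two failure densities in group $z$ differ by $\pm w(\lambda_1-\lambda_0)$, which vanishes after $\tau$. Their sum is at least $w(\lambda_0+\lambda_1)$. So, for any interval $c$,
$$
\sum_{\text{marks }x}\Big(\sqrt{P^{(1)}(c,x)}-\sqrt{P^{(2)}(c,x)}\Big)^2\le2\,i\big(c\cap(0,\tau]\big).\tag{4}
$$

Let $X_{(1)}<\dots<X_{(n)}$ be the ordered times, with $X_{(0)}=0$ and $X_{(n+1)}=\infty$. Let $\eta_r$ be the squared Hellinger distance between the two conditional laws of the mark given $X\in(X_{(r-1)},X_{(r+1)})$.

Consider a hybrid sample in which, given the times, marks of odd rank follow $P^{(1)}$ and marks of even rank follow $P^{(2)}$. Given the times of odd rank, the times of even rank are independent, and each has the law of $X$ restricted to the gap between its neighbors. All marks are therefore conditionally independent. It follows that the ordered marks of the hybrid and of $P^{(1)}$ are within total variation $E\min\{1,(\sum_{r\text{ even}}\eta_r)^{1/2}\}$.

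Conditioning instead on the times of even rank compares the hybrid with $P^{(2)}$. Altogether,
$$
|E_{P^{(1)}}\varphi-E_{P^{(2)}}\varphi|\le2\Pr\{I(\Pi_n)>\varepsilon\}+2\Big(E\Big[\mathbf 1\{I(\Pi_n)\le\varepsilon\}\sum_r\eta_r\Big]\Big)^{1/2}.
$$

Now index the sum by subjects rather than ranks. The gap of subject $l$ is the cell that contains it among the cells cut out by the other $n-1$ times. Let $\Pi^{(l)}$ be the corresponding partition of $(0,\tau]$. By (4), the conditional mean of this subject's term, given the other times, is at most $2I(\Pi^{(l)})$.

Since $\Pi_n$ refines $\Pi^{(l)}$, the event $I(\Pi_n)\le\varepsilon$ implies $I(\Pi^{(l)})\le\varepsilon$. The expectation in the last display is therefore at most $2n\varepsilon$.

*Step 3: restoring the null.* The law $P^{(2)}$ need not lie in $H_0$, because relabeling changes the risk sets. Let $Q\in H_0$ have group probabilities $R_z(0)$, common failure hazard $\lambda^*$ and censoring hazards $\gamma_z$. In group $z$,
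$$
\frac{dQ}{dP^{(2)}}=e^{f_z(t)},\qquad f_z(t)=\int_0^t(\lambda_z-\lambda^*)=\pm\int_0^{t\wedge\tau}\frac{dD}{R_z},
$$
where $dD=w(\lambda_1-\lambda_0)\,dt$. It suffices to show that $H^2(Q,P^{(2)})\le C\varepsilon$.

The time marginal of $P^{(2)}$ in group $z$ is $-dR_z-R_z\,df_z$. Let $F(x)=(e^{x/2}-1)^2$, and let $G$ be its primitive with $G(0)=0$. Integration by parts gives $\int F(f_z)R_z\,df_z=\int G(f_z)(-dR_z)$. Since $F(x)-G(x)=2e^{x/2}-2-x$,
$$
H^2(Q,P^{(2)})=\sum_z\int\big(2e^{f_z/2}-2-f_z\big)(-dR_z).\tag{5}
$$

Fix $z$, write $R,a,f$ for $R_z,a_z,f_z$, and let $\|\cdot\|$ be the norm of $L^2(-dR)$. In each cell of the given partition $\Pi$ we have $W\le2a+|D|=2a+\sqrt{iW}$. Hence
$$
W\le4a+i,\qquad|D|\le2\sqrt{ia}+i .
$$
For $s$ in a cell $c$, put $u(s)=2\sqrt{i(c)/a(c)}+|c|/R(s)$, omitting the first term if $a(c)=0$. Put $u=0$ after $\tau$. Then $\|u\|^2\le8I(\Pi)+2B(\Pi)\le9\varepsilon$, and
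$$
\Big|\int_c\frac{dD}R\Big|\le\frac{|D(c)|}{R(c^-)}+W(c)\Big(\frac1{R(c^+)}-\frac1{R(c^-)}\Big)\le\int_c\frac uR(-dR)+\frac{i(c)}{R(c^-)} .
$$
Summing over completed cells and bounding the current cell separately gives $|f|\le F_1+F_2+F_3$, where
$$
F_1(t)=\int_0^{t\wedge\tau}\frac uR(-dR),\qquad F_2(t)=\sum_{c:\,c^+<t}\frac{i(c)}{R(c^-)},\qquad F_3(t)=\mathbf 1\{t\le\tau\}\frac{W(c(t))}{R(t)} .
$$
We bound each term uniformly and in norm, using $R\ge\varepsilon$ on $[0,\tau]$.

- By the Cauchy–Schwarz inequality, $F_1\le\|u\|/\sqrt\varepsilon\le3$. Hardy's inequality states that $\int_0^\infty(\int_y^\infty v(x)\,dx/x)^2dy\le4\int_0^\infty v^2$ (Hardy et al., 1952). After the substitution $y=R(t)$, it gives $\|F_1\|\le6\sqrt\varepsilon$.
- We have $F_2\le I(\Pi)/\varepsilon\le1$. By Minkowski's inequality, $\|F_2\|\le\sum_ci(c)\sqrt{R(c^+)}/R(c^-)\le\sqrt\varepsilon$.
- By $W\le4a+i$ and Lemma 3(ii), $F_3\le3$. Since $W(c)\le|c|$, we have $\|F_3\|^2\le B(\Pi)\le\varepsilon$.

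Thus $|f|\le7$ and $\|f\|\le8\sqrt\varepsilon$. The integrand in (5) is then at most $Cf_z^2$, so $H^2(Q,P^{(2)})\le C\varepsilon$. Adding the three steps proves the lemma. ∎

### 4.4 What higher criticism detects

**Lemma 5.** *For each $\alpha$ there are $A_0$ and $K_0$ with the following property. Let $K\ge K_0$, $N\ge K^{7/4}$ and $2(\log_2N+1)\le\sqrt K$. Suppose that the partition $\Pi$ induced by the subjects set aside is regular and satisfies*
$$
NJ(\Pi)\ge A_0K^{3/4}(\log\log K)^{1/4}.
$$
*Then, conditionally on those subjects, $\psi_{N,K}$ rejects with probability at least $1-\alpha/2$.*

*Proof.* Put $\ell=\log\log K$ and $N'=N-K$. For large $K$ we have $\ell\ge1$ and $N'\ge N/2$. The supremum of the standardized uniform empirical process, divided by $\sqrt{2\ell}$, tends to one in probability (Jaeschke, 1979). Hence $q_{K,\alpha}\le2\sqrt\ell$ for large $K$.

The process $Y_z(t)/(N'R_z(t))$, $t\le\tau$, is a martingale with mean one and variance at most $1/(N'\varepsilon)$. Let $\Omega$ be the event that it stays in $[0.9,1.1]$ for both $z$. Kolmogorov's inequality gives $\Pr(\Omega^c)\le400K^{-3/4}$.

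On $\Omega$, every $j$ with $t_j<\tau$ satisfies $m_j\ge Nw(t_j)/5$. Such an interval is not exhausted, because Lemma 3(ii) gives, for both $z$,
$$
m_j\le0.55N'R_z(t_{j-1})<0.9N'R_z(t_j)\le Y_z(t_j).
$$
Define
$$
h_j=\tfrac N5\,w(t_j)\Big(\sqrt{\Lambda_1(c_j)}-\sqrt{\Lambda_0(c_j)}\Big)^2\mathbf 1\{t_j<\tau\},\qquad \Sigma=\sum_jh_j=\frac{NJ(\Pi)}5 .
$$
On the $\mathcal F_{j-1}$-measurable event $m_j\ge Nw(t_j)/5$, the Poisson counts of Lemma 1 have parameter $h\ge h_j$ in Lemma 2.

*Case 1: some $h_j\ge K^{1/8}$.* By Lemma 2, $p_j\le K^{-2}$ except with probability $5K^{-1/8}+\Pr(\Omega^c)$, for large $K$. Taking $u=K^{-2}$ gives $\mathrm{HC}\ge\sqrt K(1-1/K)>q_{K,\alpha}$.

*Case 2: all $h_j<K^{1/8}$.* Either the terms with $h_j\le1$ or the remaining terms carry half of $\Sigma$. Therefore, for large $K$,
$$
\sum_j\min(1,h_j)^2\ge\min\Big\{\frac{\Sigma^2}{4K},\frac\Sigma{2K^{1/8}}\Big\}\ge\frac{A_0^2}{100}\sqrt{K\ell}.
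$$
The martingale $\sum_j\big[\mathbf 1\{U_j\le\frac14\}-\Pr(U_j\le\frac14\mid\mathcal F_{j-1})\big]$ has variance at most $K/4$. It is below $-\sqrt{K/\alpha}$ with probability at most $\alpha/4$. Outside this event and on $\Omega$, Lemmas 1 and 2 give
$$
\#\{j:p_j\le\tfrac14\}-\frac K4\ge\frac{c_0A_0^2}{100}\sqrt{K\ell}-\sqrt{K/\alpha}-\sqrt K ,
$$
where the last term accounts for exhausted intervals. Choose $A_0$ with $c_0A_0^2/100>2+\alpha^{-1/2}$. Taking $u=1/4$ then gives $\mathrm{HC}>2\sqrt\ell$.

In both cases the exceptional probability is at most $\alpha/2$ once $K_0$ is large. ∎

## 5 Proofs of the Theorems

### 5.1 Proof of Theorem 1

Under $H_0$ the two Poisson means in Lemma 1 agree, so $U_j$ is uniform given $\mathcal F_{j-1}$. Thus $U_1,\dots,U_K$ are independent and uniform. Since $p_j\ge U_j$, and $\mathrm{HC}$ is nonincreasing in each p-value, the rejection probability is at most $\alpha$. ∎

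### 5.2 Proof of Theorem 2

Let $K=K_N$, and choose $A\ge\max(1,8A_0)$ with $512/A^2+4/A<\alpha/4$. Statement (b) is trivial for bounded $K$ if $C_\alpha$ is large. We may therefore assume that $K$ is large. Then $N\le K^2$, and the size conditions of Lemma 5 hold.

Suppose first that $\Pr\{I(\Pi_K)\le\varepsilon\}<\alpha/4$. By Lemma 3, with probability at least $1-\alpha/2$ the partition used by the test is regular and has $J\ge\varepsilon/8$. By (2), it then satisfies
$$
NJ\ge\frac{NA}{8K}\ge A_0K^{3/4}(\log\log K)^{1/4}.
$$
Lemma 5 gives (a).

Suppose instead that $\Pr\{I(\Pi_K)\le\varepsilon\}\ge\alpha/4$. By Lemma 3(i), some regular partition has $I\le\varepsilon$, so Lemma 4 supplies a law $Q\in H_0$. Only $n\le K$ needs attention. Put $r=\lfloor K/n\rfloor\ge K/(2n)$. The partition $\Pi_K$ refines $r$ independent copies of $\Pi_n$, whence $\Pr\{I(\Pi_n)\le\varepsilon\}^r\ge\alpha/4$. Therefore
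$$
\Pr\{I(\Pi_n)>\varepsilon\}\le1-(\alpha/4)^{1/r}\le\frac{2n}K\log\frac4\alpha .
$$
Since $n\varepsilon=An/K$, Lemma 4 gives (b). ∎

### 5.3 Proof of Theorem 3

**Construction.** Let $N=\lfloor c\,n^{7/4}(\log n)^{-3/4}\rfloor$ and
$$
k=\Big\lfloor\frac{\xi n}{36\log n}\Big\rfloor,\qquad b=\frac\xi{6k},\qquad m=nb\ge6\log n,\qquad s=\frac\kappa{nk}.
$$
The constant $\kappa$ is chosen below, and $c$ is chosen after it. Divide time into $k$ periods, each with four consecutive slots.

| Slot in period $j$ | Event type | Mass |
|---|---|---|
| 1 | censoring | $b$ |
| 2 (the *probe*) | failure | $s_j$ |
| 3 | censoring | $4b$ |
| 4 | failure | $b$ |

After the last period, add a final slot of failures with mass $1-\xi$. Period $j$ is *heavy* if $s_j=1/(2N)$ and *light* if $s_j=s$. It also carries a sign $\sigma_j=\pm1$. Let $\theta$ list the types and signs. The total mass is $1+\sum_js_j=1+o(1)$, uniformly in $\theta$.

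We define three laws.

- Under $Q_\theta$, a slot is drawn in proportion to its mass, the time is uniform in that slot, and $Z$ is an independent fair coin. By symmetry, $Q_\theta\in H_0$.
- The law $P_\theta^\circ$ is the same, except that $Z=1$ has probability $(1+\xi\sigma_j)/2$ in a light probe.
- The law $P_\theta$ keeps the group probabilities and censoring hazards of $Q_\theta$. It multiplies the group-$z$ failure hazard by $1+\xi\sigma_j(2z-1)$ in each light probe.

Before the final slot, $Q_\theta(X\ge t)\ge1/2$. So the light probes have total cumulative hazard at most $2ks=2\kappa/n$. The densities of $P_\theta$ and $P_\theta^\circ$ differ only through their survival factors, whence $|\log(dP_\theta/dP_\theta^\circ)|\le2\kappa/n$.

It follows that $H^2(P_\theta,P_\theta^\circ)=O(n^{-2})$. Since $N=o(n^2)$, samples of size at most $N$ from these two laws are within $o(1)$ in total variation. We may thus compute power under $P_\theta^\circ$. For large $n$, the law $P_\theta$ has the properties in the last sentence of the theorem.

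**A tailored test.** Suppose that at least $k/3$ periods are light, and put $d=\lceil64/(\alpha\xi^2)\rceil$. Read the $n$ subjects in time order, keeping a period index $j$, initially $1$, and a counter $v$, initially $0$.

- At a censoring, increase $v$ by one.
- At a failure with $v>2m$, increase $j$ by one and reset $v=0$.
- At a failure with $1\le v\le2m$, assign weight $\omega=\sigma_j$, provided that $j\le k$, period $j$ is light, and fewer than $d$ nonzero weights have been assigned.

All other failures have weight zero. With $Y_0,Y_1$ the risk sets of this sample, reject when
$$
T=\sum_{\text{failures}}\omega\Big(Z-\frac{Y_1}{Y_0+Y_1}\Big)\ge\frac12\sqrt{d/\alpha}.
$$
The weights are predictable. Under any law in $H_0$, $T$ is the terminal value of a log-rank martingale with mean zero and variance at most $d/4$. So this rank test has level $\alpha$.

Under $P_\theta^\circ$, consider the event that in every period slot 1 has between $1$ and $2m$ subjects, slot 3 has more than $2m$, and slot 4 is nonempty. By Chernoff bounds, it fails with probability at most $4ke^{-m/3}=o(1)$. On this event the index $j$ is correct at every probe. The weighted failures are then exactly the first $d$ failures in light probes, or all of them if there are fewer.

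The number of failures in light probes is binomial with mean at least $\kappa/4$. Choose $\kappa$ so large that it is at least $d$ with probability at least $1-\alpha/4$.

The weights depend only on the ordered failure indicators. Given all times and indicators, on the preceding events, $\sum\omega(Z-\frac12)$ is a sum of $d$ independent terms with mean $\xi/2$ and variance at most $1/4$. It is at least $3d\xi/8$ except with probability $16/(d\xi^2)\le\alpha/4$.

Finally, before the final slot we have $R_0+R_1\ge1/2$ and $|R_1-R_0|\le\kappa/n$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $|Y_1/(Y_0+Y_1)-\frac12|\le\xi/8$ throughout that range with probability $1-o(1)$. Thus
$$
T\ge d\xi/4\ge\tfrac12\sqrt{d/\alpha}
$$
with probability at least $1-\alpha/2-o(1)$. This proves (b) for every $\theta$ with at least $k/3$ light periods.

**No single test succeeds.** Draw all types and signs independently and fairly. Observe a Poisson process whose intensity is $2N$ times the unnormalized measure defining $Q_\theta$ or $P_\theta^\circ$. It has at least $N$ points except with probability $2/N$. Apply $\varphi$ to $N$ of them chosen at random, and accept if there are too few. This test has level $\alpha$ under the null mixture.

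Under both mixtures the slots are independent, and only the probes differ in law. The count in a probe is Poisson with mean $1$ if the period is heavy, and with mean $\mu=2Ns$ if it is light. For large $n$ we have $\mu\le1$. Write $\pi_1$ and $\pi_\mu$ for these two mass functions.

Given $r$ points in a light probe, their labels have the likelihood ratio $L_r$ of (3), with $r$ signs of mean $\pm\xi$. Here $L_0=L_1=1$ and $\|L_r-1\|_2^2\le2^r$. The chi-squared divergence between the mixtures in one probe is therefore at most
$$
\sum_{r\ge2}\frac{(\pi_\mu(r)/2)^2}{\pi_1(r)/2}\,2^r\le\frac e2\sum_{r\ge2}\frac{(2\mu^2)^r}{r!}\le e^3\mu^4 .
$$
Over all probes it is at most $\exp(e^3k\mu^4)-1$. Now
$$
k\mu^4=\frac{16\kappa^4N^4}{n^4k^3}
$$
is at most $c^4$ times a constant depending on $\kappa$ and $\xi$. For small $c$, the two mixtures are thus within $\alpha/2$ in total variation.

Consequently, the average of $E_{P_\theta}\varphi$ over $\theta$ is at most $3\alpha/2+o(1)$. At least $k/3$ periods are light with probability $1-o(1)$. Some $\theta$ therefore satisfies both (a) and (b). ∎

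### 5.4 Proof of Proposition 1

We may assume that $\varphi$ is symmetric in the subjects. For positive integers $i_1<\dots<i_n$ and a sequence of marks $x$, let $\Phi(i;x)$ be the mean of $\varphi$ when subject $r$ has mark $x_r$ and an independent uniform time in $(i_r,i_r+1]$.

Fix $\delta>0$, and color each $n$-set $i$ by rounding the vector $\Phi(i;\cdot)$ to a finite grid of mesh $\delta$ in $[0,1]$. By Ramsey's theorem there is an infinite set $\{l_1<l_2<\cdots\}$ whose $n$-subsets all have one color. That color defines a rank test $\varphi_\delta$.

Given $P$, compose with the distribution function of $X$, so that $X$ is uniform. For $L$ a power of two, let $g_L$ map $((r-1)/L,r/L]$ affinely onto $(l_r,l_r+1]$ for $1\le r\le L$. Let $P_L$ be obtained from $P$ by averaging the conditional mark probabilities over each of these $L$ intervals. By martingale convergence, $\mathrm{TV}(P,P_L)\to0$.

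Under $P_L$, the position within an interval is uniform and independent of the mark. The $n$ subjects occupy distinct intervals except with probability $n^2/L$. Hence
$$
|E_{P^{g_L}}\varphi-E_P\varphi_\delta|\le\delta+n^2/L+2n\,\mathrm{TV}(P,P_L).
$$
Let $L\to\infty$. Then let $\delta\to0$ along a sequence on which the finite vector $\varphi_\delta$ converges. The limit $\varphi^*$ does not depend on $P$ and satisfies both inequalities. ∎
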